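\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\QQ{\overline{\mathbb Q}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\m{{\mathfrak m}}
\def\q{{\mathfrak q}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A sharp bound for generalized gcd]{A sharp bound for generalized greatest common divisors along orbits of rational maps}
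\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a projective variety over $\QQ$ and let $x$ have generic orbit. For every proper closed subscheme $Y$ we give a sharp upper bound, in terms of intersection numbers, for
\[
\limsup_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))},
\]
where $h_H$ is an ample height. The ratio tends to zero if the iterated preimages of $Y$ have codimension at least $c$ and $d_c(f)/d_{c-1}(f)<\alpha_f(x)$. This weakens both the geometric and the numerical hypotheses of a theorem of Matsuzawa. If $d_2(f)/d_1(f)<\alpha_f(x)$, we show that the ratio converges for every $Y$ and compute its limit. For Zariski dense orbits, with no condition on the dynamical degrees, we give geometric conditions under which the ratio tends to zero in Banach density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

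Throughout, $X$ is a projective variety of dimension $N\geq1$ over $\QQ$ and $f\colon X\dashrightarrow X$ is a dominant rational map. Silverman \cite{Sil87} attached a height $h_Y$ to each proper closed subscheme $Y\subset X$. If $Y\subset\P^N$ is defined by forms $G_1,\dots,G_s$ with integer coefficients, the finite places contribute $\log\gcd(G_1(z),\dots,G_s(z))$ to the height of a point $z$ with coprime integer coordinates. For this reason $h_Y$ is known as a generalized greatest common divisor. We compare it with an ample height $h_H$ along an orbit of $f$. The basic problem is to decide when
\begin{equation}\label{eq:zero}
\lim_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}=0.
\end{equation}

On tori, estimates of this kind come from the subspace theorem \cite{BCZ,Lev}, and the recent preprint \cite{AbS} treats abelian surfaces. For more general morphisms there are results conditional on Vojta's conjecture \cite{Hua,MatV}. The work closest to ours is the following unconditional theorem of Matsuzawa \cite[Theorem 1.5]{Mat}, whose notation is recalled below. Suppose that $X$ is smooth, that $Y$ has codimension $c$, and that the orbit of $x$ is generic. Then \eqref{eq:zero} holds provided that
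\begin{itemize}
\item $d_c(f)^{1/c}<\alpha_f(x)$, and
\item $f$ is a morphism, or else $Y$ is pure dimensional, regularly embedded, and contained in the iteratively finite locus $X_f^{\rm back}$.
\end{itemize}
The last requirement is very restrictive. For a self-map of $\P^N$ which is not a morphism, it forces $Y$ to be finite (Proposition \ref{prop:PN}).

In this paper we prove a bound that holds for every $Y$. We begin with the notions that appear in the statements.

\begin{definition}[Orbits and degrees]
We write $I_f$ for the indeterminacy locus and $X_f(\QQ)$ for the set of points whose forward orbit $O_f(x)$ avoids it. An orbit is \emph{generic} if it is infinite and has only finitely many points in each proper closed subset. For $H$ ample, the dynamical degrees are
\[
d_i(f)=\lim_{k\to\infty}\big(((f^k)^*H)^i\cdot H^{N-i}\big)^{1/k}\qquad(0\leq i\leq N),
\]
where the intersection is taken on a resolution of $f^k$; see \cite{Dan}. Following \cite{Xie}, put $\mu_i(f)=d_i(f)/d_{i-1}(f)$ for $1\leq i\leq N$ and $\mu_{N+1}(f)=0$. This sequence is non-increasing. The arithmetic degree is
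\[
\alpha_f(x)=\lim_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n}.
\]
This limit exists for morphisms \cite{KS}. For a generic orbit it exists and is one of $\mu_1(f),\dots,\mu_N(f)$ \cite[Theorem 2.2]{MatE}.
\end{definition}

\begin{definition}[Total preimages and periodic subvarieties]
Let $\G_k\subset X^{k+1}$ be the closure of the image of $z\mapsto(z,f(z),\dots,f^k(z))$, with projections $\pr_0,\dots,\pr_k$. The \emph{total preimage} of $Y$ is
\[
f^{-k}[Y]=\pr_0(\pr_k^{-1}(Y)).
\]
A subvariety $W\subset X$ is \emph{periodic} if, for some $p\geq1$, a subvariety of $\G_p$ is mapped onto $W$ by both $\pr_0$ and $\pr_p$. For morphisms these are the usual notions.
\end{definition}

We use only one property of the set of scheme points $X_f^{\rm back}$, which is immediate from its construction \cite[Definition 1.3]{Mat}. For each of its points and each $k$, there are an open neighborhood $U_0$ and open sets $U_1,\dots,U_k\subset X\setminus I_f$ such that $f$ induces finite surjections $U_k\to\dots\to U_0$. The open immersion $U_k\to\pr_k^{-1}(U_0)$ is then proper, hence an isomorphism. In particular $\pr_k\colon\G_k\to X$ is finite over $U_0$.

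\begin{definition}[Degree defect]
Let $H$ be very ample and suppose that $\I_Y\otimes\O_X(H)$ is globally generated. Choose a smooth projective birational model of $X$ on which $f^k$ becomes a morphism $g$ and $g^{-1}(Y)$ is a Cartier divisor $E_k$. Put $H_k=g^*H$ and
\[
\nu_{u,k}(Y)=1-\frac{\big((H_k-E_k)^u\cdot H^{N-u}\big)}{\big(H_k^u\cdot H^{N-u}\big)}\in[0,1]\qquad(1\leq u\leq N).
\]
This is the proportion of the $u$-th degree of $f^k$ that is lost on composing with the map given by the sections of $H$ vanishing on $Y$.
\end{definition}

For any given $Y$, the global generation is achieved by replacing $H$ with a multiple.

\begin{theorem}[Main theorem]\label{thm:main}
Let $x\in X_f(\QQ)$ have generic orbit and let $H$ be very ample. Let $u\geq1$ be the number of indices $i$ with $\mu_i(f)\geq\alpha_f(x)$.
\begin{enumerate}
\item There are $C>0$ and $\theta\in(0,1)$ such that, for every proper closed subscheme $Y$ with $\I_Y\otimes\O_X(H)$ globally generated and every $k\geq0$,
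\[
\limsup_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}\leq\nu_{u,k}(Y)^{1/u}+C\theta^k.
\]
\item Suppose that $\mu_c(f)<\alpha_f(x)$. Then \eqref{eq:zero} holds for every closed subscheme $Y$ such that $\codim f^{-k}[Y]\geq c$ for infinitely many $k$.
\item Suppose that $\mu_2(f)<\alpha_f(x)$. Then for every proper closed subscheme $Y$ the following limits exist and are equal:
\[
\lim_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}=\lim_{k\to\infty}\frac{(E_k\cdot H^{N-1})}{(H_k\cdot H^{N-1})}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) contains Matsuzawa's theorem. If $f$ is a morphism or $Y\subset X_f^{\rm back}$, then $\pr_k$ is finite over $Y$, so $\dim f^{-k}[Y]\leq\dim Y$. Moreover
\[
\mu_c(f)\leq(\mu_1(f)\cdots\mu_c(f))^{1/c}=d_c(f)^{1/c}.
\]
Smoothness, pure dimensionality and regularity of the embedding play no role. The two numerical conditions are equivalent when $\alpha_f(x)=d_1(f)$, the value predicted by the Kawaguchi--Silverman conjecture. Ours needs less information about $x$, and it is automatic when $d_c(f)<d_{c-1}(f)$.
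\end{remark}

\begin{remark}
In (1), the exponent $1/u$ and the coefficient $1$ of the main term are optimal. In (2), the strict inequality cannot be relaxed to $\mu_c(f)\leq\alpha_f(x)$. See Example \ref{ex:sharp}, and part (3) for $u=1$.
\end{remark}

\begin{remark}\label{rem:PN}
Let $X=\P^N$, let $Y$ be defined by forms $G_1,\dots,G_s$, and let $F_k$ be a tuple of coprime forms defining $f^k$. For $H$ a hyperplane, the limit in (3) is
\[
\lim_{k\to\infty}\frac{\deg\gcd(G_1\circ F_k,\dots,G_s\circ F_k)}{\deg F_k}.
\]
Thus, to first order, the gcd along the orbit is accounted for by common factors of polynomials.

Since the constants in (1) do not depend on $Y$, a single iterate already gives information. For instance, let $\mu_c(f)<\alpha_f(x)$ and let $Y\subset\P^N$ be any subscheme of codimension at least $c$. For fixed $k$, Kleiman's transversality theorem gives $\codim f^{-k}[\gamma Y]\geq c$ for general $\gamma\in{\rm PGL}_{N+1}$, and then $\nu_{u,k}(\gamma Y)=0$ by the proof of (2). So for each $\e>0$ the upper limit for $\gamma Y$ is at most $\e$ for all $\gamma$ in a dense open set.
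\end{remark}

Our second theorem needs neither genericity nor a gap between the $\mu_i(f)$. In exchange it allows a sparse set of exceptions. A set $S\subset\Z_{\geq0}$ has \emph{Banach density zero} if $\#(S\cap J)/\#J\to0$ as the length of the interval $J$ tends to infinity. For a map $g$ which is quasi-finite at a scheme point $\eta$, let $e_g(\eta)$ be the length of $\O_{X,\eta}/g^*\m_{g(\eta)}\O_{X,\eta}$.

\begin{theorem}\label{thm:dense}
Let $X$ be smooth, let $x\in X_f(\QQ)$ have Zariski dense orbit, and let $Y\subset X$ be a closed subscheme. Assume the following.
\begin{enumerate}
\item For all $0\leq i\leq k$, the set $\pr_i^{-1}(Y)$ has codimension at least two in $\G_k$.
\item If $W\subset Y$ is a periodic subvariety, then its generic point $\eta$ lies in $X_f^{\rm back}$, and for some $p\geq1$ with $f^p(\eta)=\eta$ one of the following holds:
\begin{enumerate}
\item $W$ is a point and $f^{-p}(W)\neq W$;
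\item $f$ is a morphism or $O_f(x)$ is generic, and $e_{f^p}(\eta)<\alpha_f(x)^p$.
\end{enumerate}
\end{enumerate}
Then for every $\e>0$ the set
\[
\{n\geq0\mid h_Y(f^n(x))>\e\,h_H(f^n(x))\}
\]
has Banach density zero.
\end{theorem}

\begin{remark}
For a morphism, condition (1) just says $\codim Y\geq2$. In this case Matsuzawa conjectured that \eqref{eq:zero} holds for Zariski dense orbits whenever
\[
e(Y):=\lim_{k\to\infty}\sup\{e_{f^k}(z)\mid f^k(z)\in Y\}^{1/k}<\alpha_f(x),
\]
and he derived this from Vojta's conjecture for generic orbits \cite[Theorem 1.6, Conjecture 1.9]{MatV}. His hypothesis implies (2b), because $e_{f^{pj}}(\eta)=e_{f^p}(\eta)^j$ is also the multiplicity of $f^{pj}$ at a general closed point of $W$. So Theorem \ref{thm:dense} proves his gcd conjecture unconditionally, for all surjective morphisms, with convergence in Banach density in place of convergence. We do not prove the full limit in this generality; see Question \ref{q}.
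\end{remark}

Let us describe the method. As in \cite[Theorem 3.1]{GP} and \cite{Mat}, we bound a gcd by producing a section that vanishes to high order on the subscheme. Matsuzawa uses sections of multiples of $H$ vanishing along $f^{-k}(Y)$. We allow a small multiple of $H_k$ as well, and prove that
\[
\tau^kH+\e H_k-E_k
\]
is big for suitable $\e$, where $\mu_{u+1}(f)<\tau<\alpha_f(x)$. The idea of combining several iterates in one big divisor comes from Xie's recursive inequalities \cite{Xie}. With this choice of $\tau$, the term $\tau^kH$ has small height along the orbit, and only the terms of degree $u$ in $H_k$ and $E_k$ matter for the volume. This is why no regularity of $Y$ is needed.

For Theorem \ref{thm:dense} we use one section vanishing along many preimages of $Y$ at once. Related arguments, for local heights at finitely many places, appear in \cite[Theorem 1.9]{MatE} and \cite{HX}. Our treatment of case (2a) is a multiplicity count like the one in \cite[Proposition 2.6]{HX}.

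\medskip
\noindent{\bf Convention.}
\begin{itemize}
\item Varieties and subvarieties are irreducible and reduced. A \emph{model} is a smooth projective variety with a birational morphism to $X$.
\item A \emph{b-divisor} is a $\Q$-divisor on a model, identified with its pull-backs to higher models. Intersection numbers and the properties effective, nef, big and semiample do not depend on the model. These properties are preserved by $f^*$. We write $D_k=(f^k)^*D$, and $D\leq D'$ means that $D'-D$ is effective.
\item For a proper closed subscheme $Z$, let $E(Z)$ be its inverse image on a model where this is a divisor. Thus $E_k=E(Y)_k$ above. If $\I_Z\otimes\O_X(H)$ is globally generated, then $H-E(Z)$ is base point free.
\item A b-divisor $D$ has a height $h_D$, defined up to $O(1)$ on a dense open subset of $X$ and linear in $D$. On suitable dense open subsets we have $h_Z=h_{E(Z)}+O(1)$ and $h_{D_k}=h_D\circ f^k+O(1)$, and $h_D$ is bounded below if $D$ is $\Q$-linearly equivalent to an effective b-divisor. We set $h_Z=\infty$ on $Z$.
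\item We fix a very ample $H$ and write $h=h_H\geq1$ and $x_n=f^n(x)$. For an infinite orbit, $h(x_n)\to\infty$ by Northcott's theorem.
\end{itemize}

\section{Big divisors and proof of the main theorem}

We first estimate the number of conditions imposed by vanishing along a divisor. The argument is a variant of the usual proof of Siu's inequality \cite[Theorem 2.2.15]{Laz}. We freely use that a product of nef classes does not decrease when a factor $P$ is replaced by a nef class $P'$ with $P'-P$ effective or big.

\begin{lemma}\label{lem:count}
Let $V$ be a model. Let $A,M,D$ be $\Q$-divisors on $V$ such that $A$ and $M$ are nef, $D$ is effective, and $M+D$ is semiample. Put
\[
\Phi=N\int_0^1\big((A+sM)^{N-1}\cdot D\big)\,ds=\sum_{j=1}^N\binom Nj\big(A^{N-j}\cdot M^{j-1}\cdot D\big).
\]
Then for sufficiently divisible $r\to\infty$,
\[
h^0(V,rA)-h^0(V,rA-rD)\leq\Phi\,\frac{r^N}{N!}+O(r^{N-1}).
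\]
In particular, $A-D$ is big if $(A^N)>\Phi$.
\end{lemma}

\begin{proof}
After multiplying all three divisors by the same integer, we may assume that they are integral and that $M+D$ is base point free. We may also assume $D\neq0$. Choose a very ample $G$ such that $G-K_V$ and $G-K_V-D$ are ample. For $0\leq j<r$ we have
\begin{align*}
h^0(V,rA-jD)-h^0(V,rA-(j+1)D)&\leq h^0(D,\O_D(rA-jD))\\
&\leq h^0(D,\O_D(rA+jM+G)).
\end{align*}
For the second inequality, multiply by a section of $j(M+D)+G$ which vanishes at no associated point of $D$.

The divisor $Q=rA+jM$ is nef. By Kodaira vanishing and Riemann--Roch, the last dimension equals
\[
\chi(V,Q+G)-\chi(V,Q+G-D)=\frac{(Q^{N-1}\cdot D)}{(N-1)!}+O(r^{N-2}),
\]
uniformly for $0\leq j<r$. Summing over $j$ gives the inequality. The last assertion follows since $h^0(V,rA)=(A^N)r^N/N!+O(r^{N-1})$ for nef $A$.
\end{proof}

The arithmetic input is the following known lower bound for the growth of heights.

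\begin{lemma}\label{lem:growth}
Suppose that $O_f(x)$ is generic, or that $X$ is smooth, $f$ is a morphism and $\alpha_f(x)>1$. Let $0<\sigma<\alpha_f(x)$. Then there is $k_0$ such that for each $k\geq k_0$,
\[
h(x_{n+k})\geq\sigma^kh(x_n)\qquad\text{for all but finitely many }n.
\]
\end{lemma}

\begin{proof}
In the first case $\mu_u(f)\geq\alpha_f(x)>\mu_{u+1}(f)$. By \cite[Lemma 2.4]{MatE}, there is $C>0$ such that for any $\lambda\in(0,1)$ and every sufficiently large $k$ we have $h(x_{n+k})\geq C(\lambda\mu_u(f))^kh(x_n)$ for all large $n$. Choose $\lambda$ with $\lambda\mu_u(f)>\sigma$. In the second case $h(x_n)\asymp n^l\alpha_f(x)^n$ for some integer $l\geq0$ by \cite[Theorem 1.1]{San}, which gives the claim.
\end{proof}

For the rest of this section the orbit is generic. Fix $\tau\in\Q$ and $\sigma$ with
\[
\mu_{u+1}(f)<\tau<\sigma<\alpha_f(x),
\]
and let $k_0$ be as in Lemma \ref{lem:growth}. Put
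\[
B_j(k)=\binom Nj\tau^{(N-j)k}\big(H_k^j\cdot H^{N-j}\big)\qquad(0\leq j\leq N).
\]
Then $B_j(k)^{1/k}\to\tau^{N-j}d_j(f)$. The quotient of the limits for $j$ and $j-1$ is $\mu_j(f)/\tau$, which is greater than $1$ for $j\leq u$ and less than $1$ for $j>u$. Hence there are $C_0>0$ and $\theta_0\in(0,1)$ such that
\begin{equation}\label{eq:dom}
\sum_{j\neq u}B_j(k)\leq C_0\theta_0^kB_u(k)\qquad(k\geq0).
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $D$ be a b-divisor, $\e\in\Q$ and $k\geq k_0$. If $\tau^kH+\e H_k-D_k$ is big, then
\[
\limsup_{n\to\infty}\frac{h_D(x_n)}{h(x_n)}\leq\e+(\tau/\sigma)^k.
\]
\end{lemma}

\begin{proof}
We have $h_D\circ f^k\leq\e\,h\circ f^k+\tau^kh+O(1)$ on a dense open set, which contains $x_n$ for all large $n$. Evaluate at $x_n$, divide by $h(x_{n+k})$, and apply Lemma \ref{lem:growth}.
\end{proof}

\begin{proposition}\label{prop:big}
Suppose that $\I_Y\otimes\O_X(H)$ is globally generated. If $\e\in(0,1)$ is rational and $\e^u>\nu_{u,k}(Y)+C_0\theta_0^k$, then $\tau^kH+\e H_k-E_k$ is big.
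\end{proposition}

\begin{proof}
Write $P=\tau^kH$, $M_k=H_k-E_k$ and $\nu=\nu_{u,k}(Y)$. Apply Lemma \ref{lem:count} to
\[
A=P+\e M_k,\qquad M=(1-\e)M_k,\qquad D=(1-\e)E_k.
\]
Then $A-D=P+\e H_k-E_k$. Keeping a single term in the expansion of $(A^N)$ gives
\[
(A^N)\geq\e^u(1-\nu)B_u(k).
\]
On the other hand,
\[
\Phi=N\int_\e^1\big((P+sM_k)^{N-1}\cdot E_k\big)\,ds
=\sum_{j=1}^N\binom Nj(1-\e^j)\big(P^{N-j}\cdot M_k^{j-1}\cdot E_k\big).
\]
As $P$, $M_k$ and $H_k$ are nef and $H_k-M_k=E_k$ is effective,
\[
\big(P^{N-j}\cdot M_k^{j-1}\cdot E_k\big)\leq\big(P^{N-j}\cdot H_k^j\big)-\big(P^{N-j}\cdot M_k^j\big).
\]
So the term $j=u$ of $\Phi$ is at most $(1-\e^u)\nu B_u(k)$, and each other term is at most $B_j(k)$. By \eqref{eq:dom},
\begin{align*}
(A^N)-\Phi&\geq\big(\e^u(1-\nu)-(1-\e^u)\nu-C_0\theta_0^k\big)B_u(k)\\
&=\big(\e^u-\nu-C_0\theta_0^k\big)B_u(k)>0.\qedhere
\end{align*}
\end{proof}

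When $u=1$ the dominant term is linear in the divisor, and we also get lower bounds.

\begin{proposition}\label{prop:limit}
Suppose that $u=1$. For every b-divisor $D$, the following limits exist and are equal:
\[
\lim_{n\to\infty}\frac{h_D(x_n)}{h(x_n)}=\lim_{k\to\infty}\rho_k(D),\qquad\text{where }\rho_k(D)=\frac{(D_k\cdot H^{N-1})}{(H_k\cdot H^{N-1})}.
\]
\end{proposition}

Convergence of such ratios of degrees belongs to the spectral theory of \cite{BFJ,DF}. We obtain it here along with the convergence of the heights.

\begin{proof}
We claim that
\begin{equation}\label{eq:half}
\limsup_{n\to\infty}\frac{h_D(x_n)}{h(x_n)}\leq\liminf_{k\to\infty}\rho_k(D).
\end{equation}
Adding $aH$ to $D$ adds $a$ to both sides, and both sides depend only on the $\Q$-linear equivalence class of $D$. As $H$ is big, we may therefore assume that $D$ is effective. On a model carrying $D$, choose $M$ such that $M$ and $M+D$ are ample, and choose $b>0$ such that $bH-M-D$ is big. Then $bH-M$ and $bH-D$ are big too, and $0\leq\rho_k(D)\leq b$.

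Fix a rational $\e>\liminf_k\rho_k(D)$. Put $P=\tau^kH$ and apply Lemma \ref{lem:count} to $A=P+\e H_k$, $M_k$ and $D_k$. We have $(A^N)\geq\e B_1(k)$ and
\begin{align*}
\Phi&\leq N\big((P+\e H_k+M_k)^{N-1}\cdot D_k\big)\\
&\leq\rho_k(D)B_1(k)+\sum_{j=2}^Nj\,b\,(\e+b)^{j-1}B_j(k).
\end{align*}
By \eqref{eq:dom}, the last sum is $o(B_1(k))$. Hence $A-D_k$ is big for infinitely many $k$, and Lemma \ref{lem:transfer} bounds the left side of \eqref{eq:half} by $\e$. This proves the claim.

Applying \eqref{eq:half} to $-D$ gives $\limsup_k\rho_k(D)\leq\liminf_nh_D(x_n)/h(x_n)$. Thus all four upper and lower limits coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $\Lambda$ be the upper limit in question. Since $H-E(Y)$ is base point free, $\Lambda\leq1$. For $k\geq k_0$ we have
\[
\Lambda\leq\big(\nu_{u,k}(Y)+C_0\theta_0^k\big)^{1/u}+(\tau/\sigma)^k.
\]
This is trivial if the first term is at least $1$, and otherwise it follows from Proposition \ref{prop:big} and Lemma \ref{lem:transfer}. Take $\theta=\max\{\theta_0^{1/u},\tau/\sigma\}$ and $C=\max\{C_0^{1/u}+1,\theta^{-k_0}\}$. The second entry takes care of $k<k_0$. These constants do not depend on $Y$.

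(2) We may replace $H$ by a multiple, so that (1) applies. The hypothesis $\mu_c(f)<\alpha_f(x)$ means $u<c$. If $\codim f^{-k}[Y]\geq c$, the image of $E_k$ in $X$ has dimension less than $N-u$, so it misses the intersection of $N-u$ general members of $|H|$. Therefore
\[
\big((H_k^u-(H_k-E_k)^u)\cdot H^{N-u}\big)=\sum_{j=0}^{u-1}\big(E_k\cdot H_k^j\cdot(H_k-E_k)^{u-1-j}\cdot H^{N-u}\big)=0,
\]
that is, $\nu_{u,k}(Y)=0$. Letting $k\to\infty$ through such values gives $\Lambda\leq0$. Since $h_Y$ is bounded below, \eqref{eq:zero} follows.

(3) Here $u=1$, and we apply Proposition \ref{prop:limit} to $D=E(Y)$.
\end{proof}

\section{Zariski dense orbits and proof of Theorem \ref{thm:dense}}

In this section we keep the hypotheses of Theorem \ref{thm:dense}. ``Almost all $n$'' means all $n$ outside a set of Banach density zero.

Let $Z\subsetneq X$ be closed. By \cite{BGT2}, the set $\{n\mid x_n\in Z\}$ is the union of finitely many arithmetic progressions and a set of Banach density zero. It cannot contain an infinite progression, since a tail of the orbit would then lie in finitely many preimages of $Z$. So $x_n\notin Z$ for almost all $n$, and any height inequality valid on a dense open set holds at $x_n$ for almost all $n$. In particular, as $H$ and $H_k$ are both big, there is $c_k>0$ such that
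\begin{equation}\label{eq:comp}
c_k^{-1}h(x_n)\leq h(x_{n+k})\leq c_kh(x_n)\qquad\text{for almost all }n.
\end{equation}

\begin{definition}
An effective b-divisor $D$ is \emph{negligible} if, for each $\e>0$, we have $h_D(x_n)\leq\e h(x_n)$ for almost all $n$.
\end{definition}

This does not depend on $H$. A finite sum of negligible b-divisors is negligible. If $D$ is negligible, so is $D_k$, by \eqref{eq:comp}, and so is every effective b-divisor whose support lies in $\Supp D$. Here and below, supports are compared on any model carrying all the divisors involved. Inclusions between supports, or between their intersections, do not depend on the model and are preserved by $f^*$.

Our aim is to show that $E(Y)$ is negligible. Condition (1) of the theorem enters only through the next proposition.

\begin{proposition}\label{prop:many}
Let $W\subset Y$ be a subvariety, put $E=E(W)$, and suppose that $H-E$ is base point free. Let $\e\in(0,1)$ be rational and let $I\subset\Z_{\geq0}$ be a set of $m>N2^{N+1}\e^{-2}$ elements. Then there are positive rational numbers $w_i$ and an effective b-divisor $G$ such that
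\[
G\sim_\Q\e\sum_{i\in I}w_iH_i\qquad\text{and}\qquad G\geq w_iE_i\quad\text{for every }i\in I.
\]
\end{proposition}

\begin{proof}
We choose the weights by the minimization that defines the capacity of a polynomial in \cite{Gur}. For positive real $w_i$ put $L=\sum w_iH_i$. Since $(L^N)\geq\max_iw_i^N$, the function $(L^N)$ attains a minimum on the set $\prod w_i=1$. By Lagrange multipliers, the numbers $w_i(H_i\cdot L^{N-1})$ are all equal there, and hence equal to $(L^N)/m$. Take rational weights close to this point and put $A=\e L$. Then
\[
(w_iH_i\cdot A^{N-1})\leq\beta\,(A^N),\qquad\beta:=\frac2{\e m}<1.
\]
The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give
\[
\big((w_iH_i)^j\cdot A^{N-j}\big)\leq\beta^j(A^N)\qquad(1\leq j\leq N).
\]

Let $\Phi_i$ be the quantity of Lemma \ref{lem:count} for $A$, $M=w_i(H_i-E_i)$ and $D=w_iE_i$. The class $A$ is pulled back from $\G_{\max I}$, where the image of $E_i$ has codimension at least two. So the term $j=1$ of $\Phi_i$ vanishes. For $j\geq2$,
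\[
(A^{N-j}\cdot M^{j-1}\cdot D)\leq(A^{N-j}\cdot M^{j-1}\cdot w_iH_i)\leq\big(A^{N-j}\cdot(w_iH_i)^j\big)\leq\beta^2(A^N).
\]
Since $\sum_{j\geq2}\binom Nj\leq N2^{N-1}$, we obtain
\[
\sum_{i\in I}\Phi_i\leq mN2^{N-1}\beta^2(A^N)<(A^N).
\]
Hence, for large divisible $r$, the codimensions of the subspaces $H^0(rA-rw_iE_i)$ of $H^0(rA)$ add up to less than $h^0(rA)$. These subspaces have a nonzero common element $s$, and we take $G=\operatorname{div}(s)/r$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $W\subset Y$ be a subvariety, let $k\geq0$, and let $0\leq D\leq E(W)_k$. Suppose that for every $l\geq1$ the set $\Supp D\cap\Supp D_l$ lies in the support of a negligible b-divisor. Then $D$ is negligible.
\end{lemma}

\begin{proof}
We may assume that $H-E(W)$ is base point free. Fix a rational $\e\in(0,1)$ and an integer $m>N2^{N+1}\e^{-2}$. By \eqref{eq:comp}, it suffices to show that
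\[
S=\{n\mid h_D(x_n)>2\e h(x_{n+k})\}
\]
has Banach density zero.

Let $I\subset\Z_{\geq0}$ have $m$ elements. Proposition \ref{prop:many}, applied to $k+I$, gives weights $w_i$ and $G\sim_\Q\e\sum_{i\in I}w_iH_{k+i}$ with $G\geq w_iD_i$ for all $i\in I$. For $i<j$, the set $\Supp D_i\cap\Supp D_j$ lies in the support of a negligible b-divisor, as we see by pulling back the hypothesis for $l=j-i$ by $f^i$. Let $R$ be a large multiple of the sum of these b-divisors. Then
\[
\sum_{i\in I}w_iD_i\leq G+R.
\]
Indeed, on a common model, a prime divisor occurring in only one $D_i$ is accounted for by $G$, and one occurring in several lies in $\Supp R$. As $R$ is negligible, \eqref{eq:comp} shows that for almost all $n$,
\[
\sum_{i\in I}w_ih_D(x_{n+i})\leq\e\sum_{i\in I}w_ih(x_{n+k+i})+h_R(x_n)+O(1)\leq2\e\sum_{i\in I}w_ih(x_{n+k+i}).
\]
Thus $n+I\not\subset S$ for almost all $n$.

Now fix an integer $T\geq m$ and let $I$ run over the $m$-element subsets of $\{0,\dots,T-1\}$. We find that the set $S_T$ of those $n$ for which $\#(S\cap[n,n+T))\geq m$ has Banach density zero. For any interval $J\subset\Z_{\geq0}$,
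\[
T\,\#(S\cap J)\leq T^2+\sum_{n\in J}\#(S\cap[n,n+T))\leq T^2+m\,\#J+T\,\#(S_T\cap J).
\]
So the upper Banach density of $S$ is at most $m/T$. Let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
It is enough to show that $E=E(W)$ is negligible for every subvariety $W\subset Y$. By induction on $\dim W$, we may assume that $E(Z)$ is negligible for every closed subset $Z\subsetneq W$. We may also assume that $H-E$ is base point free.

Suppose first that $W$ is not periodic, and let $l\geq1$. Each component of $\pr_0^{-1}(W)\cap\pr_l^{-1}(W)\subset\G_l$ is sent to a proper closed subset of $W$ by $\pr_0$ or by $\pr_l$. If $Z$ is the union of these subsets, then
\[
\Supp E\cap\Supp E_l\subset\Supp\big(E(Z)+E(Z)_l\big).
\]
Hence $E$ is negligible by Lemma \ref{lem:disjoint}.

Now suppose that $W$ is periodic, and take $\eta$ and $p$ as in condition (2). Let $k$ be a positive multiple of $p$. Choose a model $\pi\colon V\to X$ carrying $E$ and $E_k$, on which $g=f^k\circ\pi$ is a morphism. Write $E_k=D'+D''$, where $D'$ collects the prime components $F$ with $\pi(F)=g(F)=W$.

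\smallskip
\emph{Step 1: $D''$ is negligible.}
Let $F$ be a prime component of $D''$. If $Z=g(F)$ is a proper subset of $W$, then $\Supp F\subset\Supp E(Z)_k$, so $F$ is negligible.

Otherwise the generic point $\xi$ of $W'=\pi(F)$ belongs to $f^{-k}(\eta)$ and differs from $\eta$. Since $\eta\in X_f^{\rm back}$ is periodic, every point of $f^{-k}(\eta)$ has a well-defined forward orbit, and all points of these orbits have closures of dimension $\dim W$. We claim that $f^l(\xi)\notin W'$ for all $l\geq1$. If $f^l(\xi)\in W'$, then $f^l(\xi)=\xi$ by dimension, and so $\xi=f^{lk}(\xi)=f^{(l-1)k}(\eta)=\eta$, a contradiction.

Consider $\Sigma=\Supp F\cap\Supp F_l$ on a model above $V$. By the claim, its image in $X$ lies in $W'\setminus\{\xi\}$, which by dimension contains no point of $f^{-k}(\eta)$. Hence the image $Z$ of $\Sigma$ under $g$ is a proper closed subset of $W$, and $\Sigma\subset\Supp E(Z)_k$. As $F\leq E_k$, Lemma \ref{lem:disjoint} shows that $F$ is negligible.

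\smallskip
\emph{Step 2: for rational $\e>0$ and sufficiently large $k$,}
\begin{equation}\label{eq:old}
h_{D'}(x_n)\leq\e h(x_{n+k})+O(1)\qquad\text{for almost all }n.
\end{equation}
Put $\ell=e_{f^p}(\eta)$ and $\q=(f^k)^*\m_\eta\cdot\O_{X,\eta}$. We have $\m_\eta^\ell\subset(f^p)^*\m_\eta\cdot\O_{X,\eta}$, and iterating gives $\m_\eta^{\ell^{k/p}}\subset\q$. A finite surjection of smooth varieties is flat, so $\q$ has colength $\ell^{k/p}$.

In case (b), the inclusion gives $D'\leq\ell^{k/p}E$. Hence $h_{D'}\leq\ell^{k/p}h+O(1)$ on a dense open set. Lemma \ref{lem:growth}, with $\ell^{1/p}<\sigma<\alpha_f(x)$, now gives \eqref{eq:old}.

In case (a), the fiber of $f^p$ over the closed point $\eta$ has length $d_N(f)^p$ and contains a point other than $\eta$. So $\ell<d_N(f)^p$, and for large $k$ we have
\[
\ell^{k/p}<\e^Nd_N(f)^k(H^N)=\big((\e H_k)^N\big).
\]
The ideal $\q$ is generated by $N$ elements, so $\q^r$ has colength at most $\ell^{k/p}\binom{r+N-1}N$. For large divisible $r$ this is less than $h^0(V,r\e H_k)$. Since $X$ is smooth and $f^k$ is a morphism near $\eta$, a local trivialization sends each section of $r\e H_k$ to a germ in $\O_{X,\eta}$. Some nonzero section therefore has its germ in $\q^r$, and its divisor is at least $rD'$. This proves \eqref{eq:old}.

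\smallskip
By the two steps and \eqref{eq:comp}, we have $h_E(x_{n+k})\leq2\e h(x_{n+k})$ for almost all $n$. As $\e$ is arbitrary, $E$ is negligible.
\end{proof}

\section{Examples}

\begin{example}\label{ex:sharp}
Let $2\leq u\leq N$ and $X=\P^u\times\P^{N-u}$. Let $f$ cube the coordinates of the first factor and square those of the second. Then $\mu_i(f)=3$ for $i\leq u$ and $\mu_i(f)=2$ for $u<i\leq N$. Take $H=\O(a,1)$ with $a\geq1$, and
\[
Y=\{(0:\dots:0:1)\}\times\P^{N-u}.
\]
We have $H_k=\O(3^ka,2^k)$ and $E_k=3^kE(Y)$, so
\[
\lim_{k\to\infty}\nu_{u,k}(Y)=1-\frac{a^u-1}{a^u}=a^{-u}.
\]
Choose primes $p_1<\dots<p_N<q$ and let
\[
x=\big((p_1:\dots:p_u:q),(p_{u+1}:\dots:p_N:1)\big).
\]
The value at $x_n$ of a nonzero polynomial in the affine coordinates is a linear combination of terms $b^{3^n}c^{2^n}$, with distinct pairs $(b,c)$ of positive rational numbers. The lexicographically largest pair dominates, so the orbit is generic. Also $\alpha_f(x)=3$, and $h_Y(x_n)=3^n\log(q/p_u)+O(1)$. Thus
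\[
\lim_{n\to\infty}\frac{h_Y(x_n)}{h_H(x_n)}=\frac1a\Big(1-\frac{\log p_u}{\log q}\Big).
\]
As $q\to\infty$, this approaches the bound $(a^{-u})^{1/u}$ of Theorem \ref{thm:main}(1). Moreover all preimages of $Y$ have codimension $u$ and $\mu_u(f)=\alpha_f(x)$, so part (2) needs a strict inequality.
\end{example}

\begin{example}
The map $f(s:t:w)=(s^2t:t^3:w^3)$ of $\P^2$ has $\mu_1(f)=3$ and $\mu_2(f)=2$. It is used in \cite[Example 3.1]{Mat} to show that \eqref{eq:zero} can fail. Theorem \ref{thm:main}(3) explains the failure. We have
\[
f^k(s:t:w)=(s^{2^k}t^{3^k-2^k}:t^{3^k}:w^{3^k}).
\]
The only curve contracted by $f^k$ is the line $t=0$, whose image is $(0:0:1)$, and the first two coordinates have a gcd of degree $3^k-2^k$. By Remark \ref{rem:PN}, along every generic orbit of arithmetic degree $3$, the ratio $h_Y/h_{\O(1)}$ tends to $1$ for $Y=\{(0:0:1)\}$ and to $0$ for every other point.
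\end{example}

The next proposition shows how much is gained by dropping the hypothesis $Y\subset X_f^{\rm back}$.

\begin{proposition}\label{prop:PN}
Let $f\colon\P^N\dashrightarrow\P^N$ be dominant. Suppose that $f$ induces a finite morphism $U\to V$ between nonempty open subsets, with $U\cap I_f=\emptyset$. If $V$ contains a complete curve, then $f$ is a morphism.
\end{proposition}

\begin{proof}
Let $d$ be the degree of coprime forms defining $f$. On the graph $\G_1$, let $L$ and $L'$ be the pull-backs of a hyperplane by $\pr_0$ and $\pr_1$. Then $L'\sim dL-B$, where $B$ is an effective Cartier divisor with support $\pr_0^{-1}(I_f)$. By finiteness, $\pr_1^{-1}(V)=\pr_0^{-1}(U)$. So $\pr_1(B)$ misses a complete curve, and therefore contains no hypersurface. Hence $(B\cdot L'^{N-1})=0$.

Put $\delta_j=(L'^j\cdot L^{N-j})$, so that
\[
(B\cdot L'^j\cdot L^{N-1-j})=d\delta_j-\delta_{j+1}.
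\]
We have $\delta_1/\delta_0=d=\delta_N/\delta_{N-1}$. By log concavity, $\delta_{j+1}=d\delta_j$ for all $j$. It follows that $(B\cdot(L+L')^{N-1})=0$. As $L+L'$ is ample, $B=0$.
\end{proof}

This also answers \cite[Question 3.6]{Mat} in the negative. That question asks for such a map with $\codim(\P^N\setminus V)\geq l+1\geq2$ and $d_{N-l}(f)^{1/(N-l)}<d_1(f)$. The first condition puts a line in $V$, so $f$ is a morphism and $d_i(f)=d_1(f)^i$ for all $i$. In contrast, Theorem \ref{thm:main} does apply to positive dimensional subschemes of projective space.

\begin{example}
Let $f$ be the automorphism of $\A^3$ with inverse
\[
f^{-1}(a,b,c)=(b,\,c+b^2,\,a+c^2).
\]
On $\P^3$, the map $f^{-1}$ is indeterminate only at the point $P=(1:0:0:0)$ of the plane at infinity, and it sends $\P^3\setminus\{P\}$ into itself. Restricting its iterates to a plane that misses $P$, we find $d_1(f^{-1})=2$ and $d_2(f^{-1})=4$. Thus $d_1(f)=4$, $d_2(f)=2$ and $\mu_2(f)=1/2<1$.

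Zariski dense orbits in $\A^3$ are generic, by the dynamical Mordell--Lang theorem for \'etale maps \cite{BGT1}. If $Y\subset\P^3$ has dimension at most one and $P\notin Y$, then $f^{-k}[Y]$ is the image of $Y$ under a morphism. Hence \eqref{eq:zero} holds for every such $Y$ and every Zariski dense orbit.
\end{example}

\begin{example}
On $X=(\P^1)^3$ consider
\[
f(t,y,z)=\Big(t+1,\ \frac{4t+2}{t+1}\,y,\ 3z\Big),\qquad x=(0,1,1).
\]
All dynamical degrees of $f$ equal $1$. We have $x_n=(n,\binom{2n}n,3^n)$. Distinct monomials in these coordinates have distinct orders of growth, so the orbit is Zariski dense.

Let $Y=\P^1\times\{(1,1)\}$. Every $f^j$ with $j\in\Z$ is defined on $\P^1\times\mathbb G_m^2$, so all the projections $\pr_i$ are isomorphisms over this open set. No subvariety of $Y$ is periodic, since $f^p$ multiplies $z$ by $3^p$. Theorem \ref{thm:dense} shows that for every $\e>0$,
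\[
\gcd\Big(\binom{2n}n-1,\ 3^n-1\Big)\leq\exp(\e n)
\]
outside a set of $n$ of Banach density zero.
\end{example}

The proof of Theorem \ref{thm:dense} compares indices that lie within a bounded distance of each other. It cannot exclude an infinite but very sparse sequence of exceptions, and we leave this open.

\begin{question}\label{q}
In Theorem \ref{thm:dense}, suppose that $O_f(x)$ is generic. Is the exceptional set finite for every $\e>0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGT1}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010), 1655--1675.

\bibitem{BGT2}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015), 313--328.

\bibitem{BFJ}
S.~Boucksom, C.~Favre, and M.~Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008), 519--538.

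\bibitem{BCZ}
Y.~Bugeaud, P.~Corvaja, and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. 243 (2003), 79--84.

\bibitem{AbS}
\emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, preprint, arXiv:2612.27652.

\bibitem{Dan}
N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. 121 (2020), 1268--1310.

\bibitem{DF}
N.-B. Dang and C.~Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. 194 (2021), 299--359.

\bibitem{GP}
N.~Garcia-Fritz and H.~Pasten, \emph{A criterion for non-density of integral points}, arXiv:2311.17701.

\bibitem{Gur}
L.~Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. 15 (2008), R66.

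\bibitem{Hua}
K.~Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, Monatsh. Math. 191 (2020), 103--123.

\bibitem{HX}
K.~Huang and J.~Xie, \emph{Integral points on the orbits for endomorphisms of projective spaces}, arXiv:2612.23912.

\bibitem{KS}
S.~Kawaguchi and J.~H. Silverman, \emph{Dynamical canonical heights for Jordan blocks, arithmetic degrees of orbits, and nef canonical heights on abelian varieties}, Trans. Amer. Math. Soc. 368 (2016), 5009--5035.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Lev}
A.~Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. 215 (2019), 493--533.

\bibitem{MatV}
Y.~Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, arXiv:2012.04693.

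\bibitem{MatE}
Y.~Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, arXiv:2407.03097.

\bibitem{Mat}
Y.~Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

\bibitem{San}
K.~Sano, \emph{Growth rate of ample heights and the dynamical Mordell--Lang type conjecture}, arXiv:1801.02831.

\bibitem{Sil87}
J.~H. Silverman, \emph{Arithmetic distance functions and height functions in Diophantine geometry}, Math. Ann. 279 (1987), 193--216.

\bibitem{Xie}
J.~Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\end{thebibliography}

\end{document}
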